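\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Rp}{\mathfrak{R}_+}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\cox}{\mathrm{h}^\vee}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A comparison theorem for Verlinde numbers and Witten volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

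\begin{abstract}
We show that Verlinde numbers are bounded from above and from below by Witten's volumes of moduli spaces of flat connections, after shifting the weights by a multiple of $\rho$ and the level by a multiple of the dual Coxeter number. The multiples are absolute constants, independent of the group, the genus and the markings, and there are no further factors. Consequences include shifted versions of the saturation theorem and of Okounkov's log-concavity conjecture, for the fusion rules of all simple groups.
\end{abstract}
\maketitle

\section{Introduction}
Consider a surface of genus $g$ with $n$ markings. For the group $\SU(2)$, a level $k$, and weights $0\le\lambda_i\le k$ with even sum, the Verlinde number \cite{Ve} is the trigonometric sum
\begin{equation}\label{eq:su2ver}
\N_g(k,\lambda)=\Big(\frac{k+2}{2}\Big)^{g-1}\ \sum_{j=1}^{k+1}
\frac{\prod_{i}\sin\frac{\pi j(\lambda_i+1)}{k+2}}{\big(\sin\frac{\pi j}{k+2}\big)^{2g-2+n}}.
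\end{equation}
Its classical counterpart is the symplectic volume of the moduli space of flat connections. For $2g-2+n\ge2$ this is given by Witten's series \cite{Wi}
\begin{equation}\label{eq:su2vol}
\Vol_g(k,\lambda)=2\Big(\frac{k}{2}\Big)^{g-1}\ \sum_{j=1}^{\infty}
\frac{\prod_{i}\sin\frac{\pi j\lambda_i}{k}}{\big(\frac{\pi j}{k}\big)^{2g-2+n}}.
\end{equation}

For a compact, simple, simply connected group $G$ with positive roots $\Rp$, the analogues of \eqref{eq:su2ver} and \eqref{eq:su2vol} are alternating sums of multiple Verlinde sums and of multiple Bernoulli series, respectively. Their structure is described by the residue formula of Szenes \cite{Sz}, and by the decomposition formulas of Boysal--Vergne \cite{BV} and Loizides--Meinrenken \cite{LM}. The volume is the leading term of the Verlinde number:
\begin{equation}\label{eq:voldef}
\Vol_g(k,\lambda)=\limsup_{t\to\infty}\ t^{-d}\,\N_g(tk,t\lambda),\qquad d=(g-1)\dim G+n\,\#\Rp .
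\end{equation}
The lower order terms can be read off from these formulas, or from the Riemann--Roch theorem \cite{BL}. But they oscillate, and their number grows with the rank and with $g,n$. It is hard to tell from them how large a given Verlinde number is, or even whether it is non-zero.

In this article we prove inequalities between the two quantities that hold at every level, uniformly in all of the data. Let $\rho$ be the half-sum of the positive roots and $\cox$ the dual Coxeter number.

\begin{theorem}[Comparison theorem]\label{th:main}
There is an absolute constant $c\in2\Z_{>0}$ with the following property. For every $G$, all $g,n$ with $2g-2+n>0$, every level $k$, and all level $k$ weights $\lambda=(\lambda_1,\ldots,\lambda_n)$ whose sum lies in the root lattice,
\begin{align}
\Vol_g(k,\lambda)&\le \N_g(k+2c\,\cox,\ \lambda+c\rho),\label{eq:lower}\\
\N_g(k,\lambda)&\le \Vol_g(k+2c\,\cox,\ \lambda+c\rho).\label{eq:upper}
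\end{align}
Here $c\rho$ is added to each $\lambda_j$. For $G=\SU(m)$ one has
\begin{equation}\label{eq:sum}
\Vol_g(k,\lambda)\le \N_g(k+4m,\lambda+2\rho),\qquad
\N_g(k,\lambda)\le \Vol_g(k+6m,\lambda+4\rho).
\end{equation}
\end{theorem}

The moduli spaces are allowed to be singular. For $g=0$ and large $k$, the theorem compares tensor product multiplicities with volumes of symplectic quotients of products of coadjoint orbits. The shifts in \eqref{eq:upper} have the smallest possible order of magnitude (Remark \ref{rem:sharp}).

Section \ref{sec:cons} gives three consequences. First, if the moduli space for $(k,\lambda)$ is non-empty, then the right hand side of \eqref{eq:lower} is non-zero. Without any shift, this is the saturation property. It holds for $\SU(m)$ by Knutson--Tao \cite{KT} and Belkale \cite{Be}, and for triple tensor products of the even spin groups by \cite{OA}, but it fails in general. For tensor products of a fixed group, the existence of some shift was shown by Kapovich--Millson \cite{KM}. Second, $\N_g^{1/d}$ is concave up to a shift. Log-concavity of tensor product multiplicities without a shift was conjectured by Okounkov \cite{Ok2} and disproved by Chindris--Derksen--Weyman \cite{CDW}. Third, the ratio $\N_g/\Vol_g$ lies between $(1-1/D)^d$ and $(1+1/D)^d$, where $D$ measures the distance to the boundary of the support.

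The closest earlier results concern tensor products. Coquereaux--McSwiggen--Zuber \cite{CMZ} and McSwiggen \cite{Mc} express the volume as a finite linear combination of multiplicities. Narayanan \cite{Na} compares Littlewood--Richardson coefficients with volumes of hive polytopes, at a depth in the Horn cone that is polynomial in the rank. His argument counts lattice points in a polytope.

Our proof does not require a polyhedral rule for fusion coefficients. We describe them as dimensions of spaces of polynomials on the maximal unipotent subgroup. The main step, in Section \ref{sec:res}, is to find polynomials whose leading exponents run through all possible residues modulo $t$, while their degrees along the simple root subgroups are bounded by an absolute constant times $t$. These are built from the dual canonical basis; in type $A$ the construction amounts to rounding a hive. Multiplication by these polynomials gives \eqref{eq:upper}, by the leading term method of Okounkov \cite{Ok1}. Multiplication followed by the Cartier operator in characteristic $p$ gives \eqref{eq:lower}. This last step is a counting version of the trace argument used by Musta\c{t}\u{a}--Schwede \cite{MS} to produce sections of adjoint bundles.

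We do not determine the best constants. In particular, we leave open whether the shift in \eqref{eq:lower} can be omitted.

\section{Verlinde numbers.}

\subsection{Notation.}
Let $r$ be the rank of $G$, let $P\supseteq Q$ be the weight and root lattices, $\alpha_1,\ldots,\alpha_r$ the simple roots, and $\theta$ the highest root. Write $\mu^*=-w_0\mu$ and $d_0=\#\Rp-r$. The set $P_k$ of level $k$ weights consists of the dominant $\mu\in P$ with $\pair{\mu}{\theta^\vee}\le k$. We call $(k,\lambda)$ \emph{admissible} if $k\in\Z_{\ge0}$, all $\lambda_j\in P_k$, and $\sum\lambda_j\in Q$. The Verlinde number $\N_g(k,\lambda)$ is the dimension of the space of conformal blocks if $(k,\lambda)$ is admissible, and zero otherwise. We take \eqref{eq:voldef} as the definition of $\Vol_g$.

For $\pi=\sum s_i\alpha_i$ put $\|\pi\|=\max|s_i|$. By inspection of the Cartan matrices,
\begin{equation}\label{eq:norm}
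|\pair{\pi}{\alpha_i^\vee}|\le5\|\pi\|,\qquad |\pair{\pi}{\theta^\vee}|\le2\|\pi\|.
\end{equation}
The box
\[ \Pi=\Big\{\sum s_i\alpha_i\ \Big|\ -\tfrac12\le s_i<\tfrac12\Big\}\]
is a fundamental domain for $Q$, and is preserved by $\pi\mapsto\pi^*$.

\subsection{Factorization.}\label{subsec:fact}
Fix a connected trivalent graph with first Betti number $g$ and with $n$ legs. It has $2g-2+n$ vertices and $E=3g-3+n$ inner edges, so that
\begin{equation}\label{eq:dim}
d=(2g-2+n)\,d_0+rE.
\end{equation}
Orient the inner edges. Given $\mu\in P^E$, label the two halves of the edge $e$ by $\mu_e$ and $\mu_e^*$, and label the legs by $\lambda_1,\ldots,\lambda_n$. Let $\mu_v$ be the triple of labels at the vertex $v$, in some fixed order. The factorization rule \cite{TUY} says that
\begin{equation}\label{eq:fact}
\N_g(k,\lambda)=\sum_{\mu\in\Lab(\lambda)}\ \prod_v\N_0(k,\mu_v),
\end{equation}
where $\Lab(\lambda)\subseteq P^E$ is the set of all $\mu$ such that each triple $\mu_v$ has sum in $Q$. Modulo $Q$, such a $\mu$ is a $P/Q$-valued flow with prescribed sources. Hence, if $\sum\lambda_j\in Q$, the set $\Lab(\lambda)$ is a coset of the lattice $\Lab(0)\supseteq Q^E$. In particular, the number of $Q^E$-cosets in $\Lab(\lambda)$ does not depend on $\lambda$.

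\subsection{The three-holed sphere.}
Let $U$ be the maximal unipotent subgroup of the Chevalley group over $\Z$ corresponding to $G$, with root subgroups $u_\alpha(\tau)=\exp(\tau E_\alpha)$. For any ordering of $\Rp$, the product $\prod u_\alpha(x_\alpha)$ gives coordinates on $U$. Thus $\F[U]$ is a polynomial ring, for $\F=\Z$ or a field. It is graded by $Q$, with $x_\alpha$ of weight $\alpha$. For $f\in\F[U]$ let
\[ \deg_i^Lf,\qquad \deg_i^Rf,\qquad \deg_\theta f\]
be the degrees in $\tau$ of $f(u_{\alpha_i}(\tau)u)$, $f(u\,u_{\alpha_i}(\tau))$ and $f(u\,u_\theta(\tau))$.

\begin{definition}
Let $(k,\lambda_1,\lambda_2,\lambda_3)$ be admissible, and put $\beta(\lambda)=\lambda_1+\lambda_2-\lambda_3^*\in Q$. We denote by $W_\F(k,\lambda)$ the space of all $f\in\F[U]$ of weight $\beta(\lambda)$ such that, for all $i$,
\[ \deg_i^Lf\le\pair{\lambda_1}{\alpha_i^\vee},\qquad
\deg_i^Rf\le\pair{\lambda_2}{\alpha_i^\vee},\qquad
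\deg_\theta f\le k-\pair{\lambda_3}{\theta^\vee}.\]
\end{definition}

\begin{proposition}\label{prop:ff}
$\N_0(k,\lambda)=\dim W_\C(k,\lambda)$.
\end{proposition}
\begin{proof}
By a theorem of Feingold--Fredenhagen \cite{FF}, conjectured by Walton, $\N_0(k,\lambda)$ is the dimension of the space of vectors $v$ of weight $\lambda_3^*-\lambda_2$ in the irreducible representation $V(\lambda_1)$ that satisfy
\[ E_{\alpha_i}^{\pair{\lambda_2}{\alpha_i^\vee}+1}v=0\quad(1\le i\le r),\qquad
E_\theta^{\,k-\pair{\lambda_3^*}{\theta^\vee}+1}v=0.\]
Send $v$ to the function whose value at $u$ is the highest weight coordinate of $uv$. By the standard presentation of $V(\lambda_1)^*$, this identifies $V(\lambda_1)$ with the space of $f$ such that $\deg_i^Lf\le\pair{\lambda_1}{\alpha_i^\vee}$ for all $i$. The conditions on $v$ become the remaining conditions on $f$.
\end{proof}

\subsection{Basic properties.}\label{subsec:basic}
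Fix coordinates and a monomial order on $\F[U]$ as in Appendix \ref{app:basis}. The \emph{leading exponent} of a non-zero polynomial is the exponent of its largest monomial. It is additive under products, and the dimension of a space of polynomials is the number of leading exponents that occur in it.

\begin{enumerate}
\item\label{it:mult} The degrees $\deg_i^L,\deg_i^R,\deg_\theta$ are additive under products. Hence $W_\F(k,\lambda)\,W_\F(k',\lambda')\subseteq W_\F(k+k',\lambda+\lambda')$.

\item\label{it:theta} Since $u_\theta$ is central in $U$, the number $\deg_\theta f$ is the degree in the variable $x_\theta$. All positive roots pair non-negatively with $\theta^\vee$, so
\[ \deg_\theta f\le\tfrac12\pair{\beta}{\theta^\vee}\quad\text{for $f$ of weight $\beta$.}\]

\item\label{it:modp} The space $W_\F(k,\lambda)$ is the kernel of a finite integer matrix that does not depend on $\F$. Therefore $\dim W_{\F_p}(k,\lambda)\ge\N_0(k,\lambda)$ for all primes $p$. For fixed $G$ and $k$, equality holds for all $\lambda$ once $p$ is large.

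\item\label{it:concave} Write $\xi=(k,\lambda)$, now for arbitrary $g,n$. Let $\Gamma(\xi)$ be the set of tuples consisting of some $\mu\in\Lab(\lambda)$ with all $(k,\mu_v)$ admissible, together with a leading exponent of $W_\C(k,\mu_v)$ for each $v$. By \eqref{eq:fact} and item \eqref{it:mult},
\[ \#\Gamma(\xi)=\N_g(\xi),\qquad \Gamma(\xi)+\Gamma(\xi')\subseteq\Gamma(\xi+\xi').\]
So the rational $\xi$ with $\N_g(t\xi)\ne0$ for some $t>0$ form a convex cone $\mathcal S$. By \eqref{eq:dim}, the sets $\Gamma(\xi)$ lie in parallel affine subspaces of dimension $d$. For admissible $\xi\in\mathcal S$, the theory of Newton--Okounkov bodies \cite{Ok1,KK} shows that $t^{-d}\#\Gamma(t\xi)$ converges along those $t$ for which it is non-zero. The limit is the volume of the convex body $\overline{\bigcup_t t^{-1}\Gamma(t\xi)}$, divided by the index of the lattice generated by the sets $\Gamma(t\xi)-\Gamma(t\xi)$. Thus $\Vol_g$ extends to a homogeneous function of degree $d$ on $\mathcal S$. If $d>0$, the Brunn--Minkowski inequality gives
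\begin{equation}\label{eq:bm}
\Vol_g(\xi+\xi')^{1/d}\ge\Vol_g(\xi)^{1/d}+\Vol_g(\xi')^{1/d},\qquad \xi,\xi'\in\mathcal S.
\end{equation}

\item\label{it:geom} Let $k>0$, and let $\mathcal M$ be the moduli space of flat $G$-connections with holonomies conjugate to $\exp(\lambda_j/k)$, with the level $k$ symplectic form. Conformal blocks are sections of the prequantum line bundle on $\mathcal M$; see \cite{LS,Te,TW}. Consequently $(k,\lambda)\in\mathcal S$ if and only if $\mathcal M\ne\emptyset$. Moreover $\Vol_g(k,\lambda)$ is the Liouville volume of $\mathcal M$ if $\dim\mathcal M=2d$, and is zero otherwise.
\end{enumerate}
Items \eqref{it:concave} and \eqref{it:geom} are not needed for the proof of Theorem \ref{th:main}.

\section{Polynomials with prescribed residues.}\label{sec:res}
For $\gamma\in\Z^{\Rp}$ put $\wt(\gamma)=\sum\gamma_\alpha\,\alpha$. A convex order on $\Rp$ assigns to each $\gamma\ge0$ an element $f_\gamma\in\Z[U]$ of the dual canonical basis. It has weight $\wt(\gamma)$ and leading term $x^\gamma$. To compute $\deg_i^Lf_\gamma$ or $\deg_i^Rf_\gamma$, one moves $\alpha_i$ to the first or last place by braid moves, and reads off its entry. The rules are recalled in Appendix \ref{app:basis} and \ref{app:braid}.

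The data with $0\le\gamma_\alpha<t$ represent all residues modulo $t$, but their degrees can be of size $rt$. To remove the factor $r$ we will use other representatives.

\subsection{Balanced data.}
Let $G$ be of classical type, with its roots written in the standard basis $e_1,\ldots,e_m$. Thus $m=r+1$ in type $A$ and $m=r$ otherwise, and $\alpha_i=e_i-e_{i+1}$ for $i<m$. We arrange the positive roots in \emph{rows}, where row $a$ is
\[ e_a-e_{a+1},\ \ldots,\ e_a-e_m,\quad \epsilon_a,\quad e_a+e_m,\ \ldots,\ e_a+e_{a+1}.\]
Here $\epsilon_a=e_a$ in type $B$ and $\epsilon_a=2e_a$ in type $C$. In type $D$ the middle root $\epsilon_a$ is omitted, and in type $A$ the row ends at $e_a-e_m$. Reading the rows one after the other gives a convex order. A \emph{column} is one of the sequences $(e_a-e_b)_{a<b}$ or $(e_a+e_b)_{a<b}$ for fixed $b$, or the sequence $(\epsilon_a)_a$.

\begin{definition}
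An element $z\in\Z^{\Rp}$ is \emph{$M$-balanced} if its sum over any interval in a row or a column has absolute value at most $M$.
\end{definition}

\begin{lemma}\label{lem:degree}
Suppose $z$ is $M$-balanced, with $M\in\Z$, and put $\gamma_\alpha=M+z_\alpha$. Then $\deg_i^Lf_\gamma\le24M$ and $\deg_i^Rf_\gamma\le24M$ for all $i$.
\end{lemma}
\begin{proof}
Note that $0\le\gamma_\alpha\le2M$. Put $\alpha=\alpha_i$. We will move $\alpha$ past a sequence of blocks, each of which forms a rank two positive system together with $\alpha$, and past roots orthogonal to $\alpha$. Let $w_l$ be the pairing of $\alpha^\vee$ with the weight of the entries in the $l$-th block. If the initial entry of $\alpha$ and the entries in the blocks are at most $Y$, then iterating \eqref{eq:pass} bounds the final entry of $\alpha$ by
\begin{equation}\label{eq:tail}
3Y+\max_j\sum_{l>j}w_l .
\end{equation}
The sum of the roots in a block is orthogonal to $\alpha$. Hence the constant part $M$ of $\gamma$ does not contribute to $w_l$.

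\medskip\noindent{\bf Step 1.} Claim: $\deg_i^Lf_\gamma\le10M$. (Cf.\ the bracketing rules in \cite{SST}.)

The root $\alpha$ comes first in its row, after exchanging the orthogonal roots $e_{m-1}\mp e_m$ if $\alpha=\alpha_r$ in type $D$. Move it to the left through the earlier rows. If $\alpha=e_i-e_{i+1}$, the blocks in row $a$ are
\[ (e_a-e_i,\ e_a-e_{i+1}),\qquad (e_a+e_{i+1},\ e_a+e_i),\]
the second being absent in type $A$. If $\alpha=\alpha_r$ in type $B$ or $C$, there is one block $(e_a-e_m,\ \epsilon_a,\ e_a+e_m)$. If $\alpha=\alpha_r$ in type $D$, first exchange the orthogonal neighbors $e_a\mp e_m$; the blocks are then $(e_a-e_{m-1},\ e_a+e_m)$ and $(e_a-e_m,\ e_a+e_{m-1})$. All other roots in row $a$ are orthogonal to $\alpha$.

In each case, $\sum_{l>j}w_l$ is a linear combination of sums of $z$ over intervals in columns, and the absolute values of the coefficients add up to at most $4$. Thus \eqref{eq:tail} is at most $6M+4M$.

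\medskip\noindent{\bf Step 2.} Claim: $\deg_i^Rf_\gamma\le24M$.

If $\alpha$ lies in the last non-empty row, it is already last, up to an exchange of orthogonal roots. Otherwise $\alpha=e_i-e_{i+1}$, and all roots after row $i+1$ are orthogonal to $\alpha$. For $1\le j\le s=m-i-1$ put
\[ A_j^\pm=e_i\pm e_{i+1+j},\qquad B_j^\pm=e_{i+1}\pm e_{i+1+j},\qquad \eta=e_i+e_{i+1}.\]
Rows $i$ and $i+1$ read
\[ \alpha,\ A_1^-,\ldots,A_s^-,\ \epsilon_i,\ A_s^+,\ldots,A_1^+,\ \eta,\ B_1^-,\ldots,B_s^-,\ \epsilon_{i+1},\ B_s^+,\ldots,B_1^+,\]
where terms that are not roots are omitted. Each $A_j^\pm$ is orthogonal to $B_l^+$ and $B_l^-$ for $l\ne j$. Also $\epsilon_i$ is orthogonal to the $B_l^\pm$, and $\epsilon_{i+1}$ is orthogonal to the $A_l^\pm$.

In types $B,C,D$, do the following for $j=1,\ldots,s$ in turn: reverse the triple $(A_j^+,\eta,B_j^-)$, move $B_j^-$ to the left past $A_{j+1}^+,\ldots,A_s^+$, and move $A_j^+$ to the right past $B_{j+1}^-,\ldots,B_s^-$. Further exchanges of orthogonal neighbors then give the order
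\begin{equation}\label{eq:blocks}
\alpha,\ (A_1^-,B_1^-),\ldots,(A_s^-,B_s^-),\ (\epsilon_i,\eta,\epsilon_{i+1}),\ (A_s^+,B_s^+),\ldots,(A_1^+,B_1^+).
\end{equation}
In type $A$ only the blocks $(A_j^-,B_j^-)$ occur, and only exchanges of orthogonal neighbors are needed. In type $D$ the middle block reduces to the root $\eta$, which is orthogonal to $\alpha$.

Put $y_0=\gamma_\eta$ and $y_j=\min(\gamma_{A_j^+},\gamma_{B_j^-})$, so that $0\le y_j\le2M$. By \eqref{eq:a2}, the $j$-th reversal changes the entry of $\eta$ from $y_{j-1}$ to $y_j$, and adds $y_{j-1}-y_j$ to the entries of $A_j^+$ and $B_j^-$. So all entries in \eqref{eq:blocks} are at most $4M$.

Now move $\alpha$ through the blocks in \eqref{eq:blocks}. A sum $\sum_{l>j}w_l$ consists of at most four sums of $\pm z$ over intervals in rows, at most two telescoping sums of $\pm(y_{j-1}-y_j)$, and possibly the contribution of the middle block. Each of these three parts is at most $4M$. Thus \eqref{eq:tail} is at most $12M+12M$.
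\end{proof}

\subsection{Lifting residues.}
\begin{lemma}\label{lem:lift}
Let $G$ be of classical type, $t\ge1$ an integer, and $\delta\in Q$ with $\|\delta\|\le2t$. Every element of $(\Z/t\Z)^{\Rp}$ whose weight is congruent to $\delta$ modulo $tQ$ has a $39t$-balanced representative $z$ with $\wt(z)=\delta$.
\end{lemma}
\begin{proof}
Consider first a triangular array of residues $\bar z_{ab}$, $1\le a<b\le m$. Let $H(a,b)\in[0,t)$ represent the sum of $\bar z_{a'b'}$ over $a'\le a$, $b'\ge b$, and put $H(a,b)=0$ if $a=0$ or $b=m+1$. Then
\begin{equation}\label{eq:mixed}
z_{ab}=H(a,b)-H(a-1,b)-H(a,b+1)+H(a-1,b+1)
\end{equation}
represents $\bar z_{ab}$. Its sums over intervals in rows or columns telescope, and have absolute value less than $2t$.

In type $A$, this gives $z$ with $\wt(z)=\sum_aH(a,a+1)\alpha_a$. The difference $\delta-\wt(z)$ lies in $tQ$ and has norm at most $3t$. Add its coefficients to the entries of $z$ at the simple roots. Since a row or column contains at most one simple root, the result is $5t$-balanced.

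In types $B,C,D$, use \eqref{eq:mixed} separately for the roots $e_a-e_b$ and the roots $e_a+e_b$. For the roots $\epsilon_a$, choose representatives whose partial sums lie in $[0,t)$. The resulting $z$ is $5t$-balanced. In the basis $e_1,\ldots,e_m$, the coordinates of $\wt(z)$ are at most $10t$ in absolute value, and those of $\delta$ are at most $6t$. So $\nu=(\delta-\wt(z))/t\in Q$ has coordinates of absolute value at most $16$.

For $b=1,\ldots,m-1$ in turn, clear the $b$-th coordinate of $\nu$ by subtracting $x(e_b-e_{b+1})+y(e_b+e_{b+1})$, with integers $x,y$ such that $|x-y|\le1$. This changes the next coordinate by at most $1$. What remains is a multiple of $e_m$ lying in $Q$. It is an integer multiple of $\epsilon_m$ in types $B,C$, and of $(e_{m-1}+e_m)-(e_{m-1}-e_m)$ in type $D$. Thus $\nu$ is an integer combination of the roots $e_b\pm e_{b+1}$ and $\epsilon_m$, with coefficients of absolute value at most $17$. Add $t$ times these coefficients to $z$. At most two entries in any row or column are changed, so the result is $39t$-balanced.
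\end{proof}

\begin{proposition}\label{prop:residues}
There is an absolute constant $q_0$ with the following property. Let $G$ be arbitrary, let $t\ge1$ and $q\ge q_0$ be integers, and let $\beta\in Q$ satisfy $\|\beta-2qt\rho\|\le2t$. Then there is a set $S\subseteq\Z[U]$ of $t^{d_0}$ polynomials of weight $\beta$ such that
\[ \deg_i^Ls\le(q+q_0)t,\qquad \deg_i^Rs\le(q+q_0)t\qquad(s\in S,\ 1\le i\le r).\]
Over any field, these polynomials are non-zero, and their leading exponents are pairwise incongruent modulo $t$.
\end{proposition}
\begin{proof}
Put $\delta=\beta-2qt\rho$. The weight map $(\Z/t\Z)^{\Rp}\to Q/tQ$ is onto, so there are $t^{d_0}$ residues with weight congruent to $\delta$. We claim that there are absolute integer constants $A,B$ such that each of them has a representative $\gamma\ge0$ with
\[ \wt(\gamma)=2At\rho+\delta,\qquad \deg_i^Lf_\gamma\le Bt,\qquad\deg_i^Rf_\gamma\le Bt.\]
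We take $\gamma_\alpha=At+z_\alpha$, with $\wt(z)=\delta$. For the classical groups, the claim follows from Lemmas \ref{lem:lift} and \ref{lem:degree} whenever $A\ge39$ and $B\ge24A$. For the five exceptional groups, choose $0\le z_\alpha<t$ for the non-simple roots. The condition $\wt(z)=\delta$ then determines the remaining entries. They have the required residues, and are bounded by a constant times $t$; choose $A$ larger than this constant. Both degrees are at most the coefficient of $\alpha_i$ in $\wt(\gamma)$, which is again bounded by a constant times $t$. This proves the claim.

Let $\Delta(u)$ be the highest weight coordinate of $uv$, where $v\in V(\rho)$ is a lowest weight vector. Scale $\Delta$ to have coprime integer coefficients, so that it is non-zero over any field. It has weight $2\rho$, and $\deg_i^L\Delta,\ \deg_i^R\Delta\le1$. The polynomials $s=\Delta^{(q-A)t}f_\gamma$ have the stated properties, with $q_0=\max(A,B)$.
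\end{proof}

\section{Proof of the comparison theorem.}\label{sec:proof}
Fix an even integer $c\ge2q_0+8$, and put $\kappa=2c\,\cox$.

\subsection{The case of three markings.}
\begin{proposition}\label{prop:three}
Let $(k,\lambda_1,\lambda_2,\lambda_3)$ and $(K,\Lambda_1,\Lambda_2,\Lambda_3)$ be integral, with $\sum\lambda_j\in Q$ and $\sum\Lambda_j\in Q$.
\begin{enumerate}
\item[(a)] Let $t\ge1$ be an integer. If $K\ge t(k+\kappa)$ and $\Lambda_j/t-\lambda_j\in c\rho+\Pi$ for all $j$, then
\[ \N_0(K,\Lambda)\ge t^{d_0}\,\N_0(k,\lambda).\]
\item[(b)] Let $p$ be a prime, sufficiently large in terms of $G$ and $k$. If $K\le p(k-\kappa)$ and $\lambda_j-\Lambda_j/p\in c\rho+\Pi$ for all $j$, then
\[ \N_0(K,\Lambda)\le p^{d_0}\,\N_0(k,\lambda).\]
\end{enumerate}
\end{proposition}
\begin{proof}
Denote the three elements of $c\rho+\Pi$ in the hypothesis by $\sigma_1,\sigma_2,\sigma_3$. By \eqref{eq:norm} they are dominant, with $\pair{\sigma_j}{\theta^\vee}\le\kappa$. In (a) we may assume that $(k,\lambda)$ is admissible, and then so is $(K,\Lambda)$. In (b) we may assume that $(K,\Lambda)$ is admissible, and then so is $(k,\lambda)$.

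We will apply Proposition \ref{prop:residues} with $q=c/2$ in (a), and with $q=c/2+1$ and $t=p$ in (b). In both cases $q+q_0\le c-3$. By \eqref{eq:norm} and Section \ref{subsec:basic}\eqref{it:theta}, the polynomials $s\in S$ satisfy
\begin{equation}\label{eq:sdeg}
\deg_i^Ls\le t\pair{\sigma_1}{\alpha_i^\vee},\quad
\deg_i^Rs\le t\pair{\sigma_2}{\alpha_i^\vee},\quad
\deg_\theta s\le t\big(\kappa-\pair{\sigma_3}{\theta^\vee}\big).
\end{equation}
For the last inequality, note that $\deg_\theta s\le t(q(\cox-1)+2)$ and $\pair{\sigma_3}{\theta^\vee}\le c(\cox-1)+1$.

(a) Take $\beta=\beta(\Lambda)-t\beta(\lambda)=t(\sigma_1+\sigma_2-\sigma_3^*)$. Then $\|\beta-ct\rho\|\le\frac32t$, so Proposition \ref{prop:residues} applies. Let $f$ run through a basis of $W_\C(k,\lambda)$ with distinct leading exponents. By \eqref{eq:sdeg}, the products $sf^t$ with $s\in S$ lie in $W_\C(K,\Lambda)$. Their leading exponents are distinct: the residue modulo $t$ determines $s$, and the exponent itself then determines $f$. So these $t^{d_0}\N_0(k,\lambda)$ products are linearly independent.

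(b) Take
\[ \beta=p\beta(\lambda)-\beta(\Lambda)+2(p-1)\rho=p(\sigma_1+\sigma_2-\sigma_3^*)+2(p-1)\rho .\]
Then $\|\beta-(c+2)p\rho\|\le\frac32p+\|2\rho\|\le2p$ for large $p$, so Proposition \ref{prop:residues} applies. We work over $\F_p$, and let $\Car$ be the Cartier operator of Appendix \ref{app:cartier}. For $f\in W_{\F_p}(K,\Lambda)$ and $s\in S$, the product $sf$ has weight $p\beta(\lambda)+2(p-1)\rho$, and by \eqref{eq:sdeg}
\[ \deg_i^L(sf)\le p\pair{\lambda_1}{\alpha_i^\vee},\quad
\deg_i^R(sf)\le p\pair{\lambda_2}{\alpha_i^\vee},\quad
\deg_\theta(sf)\le p\big(k-\pair{\lambda_3}{\theta^\vee}\big).\]
Lemma \ref{lem:cartier} shows that $\Car(sf)\in W_{\F_p}(k,\lambda)$. We obtain an $\F_p$-linear map
\begin{equation}\label{eq:inj}
W_{\F_p}(K,\Lambda)\to\bigoplus_{s\in S}W_{\F_p}(k,\lambda),\qquad f\mapsto\big(\Car(sf)\big)_{s\in S}.
\end{equation}

We claim that \eqref{eq:inj} is injective. The field $\K=\F_p(U)$ has a basis over its subfield $\K^p$ of $p$-th powers consisting of the monomials $x^\gamma$ with $0\le\gamma_\alpha<p$. Let $\K'$ be the span of those with $\wt(\gamma)\equiv2(p-1)\rho$ modulo $pQ$. It has dimension $p^{d_0}$, and it contains the products $sf$. If $f\ne0$, these products have pairwise incongruent leading exponents modulo $p$. They are therefore linearly independent over $\K^p$, and form a basis of $\K'$. Since $\Car(h^pF)=h\,\Car(F)$, the vanishing of all $\Car(sf)$ would imply that $\Car$ vanishes on $\K'$. But $\K'$ contains $\prod x_\alpha^{p-1}$, which is mapped to $1$. This proves the claim.

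By Section \ref{subsec:basic}\eqref{it:modp}, the domain of \eqref{eq:inj} has dimension at least $\N_0(K,\Lambda)$, for every $p$. The target has dimension $p^{d_0}\N_0(k,\lambda)$ once $p$ is large in terms of $G$ and $k$.
\end{proof}

\subsection{The general case.}\label{subsec:glue}
\begin{theorem}\label{th:finite}
Let $(k,\lambda)$ be admissible.
\begin{enumerate}
\item[(a)] For all integers $t\ge1$,
\[ \N_g\big(t(k+\kappa),\,t(\lambda+c\rho)\big)\ge t^d\,\N_g(k,\lambda).\]
\item[(b)] For all sufficiently large integers $t$, with $p$ the smallest prime $\ge t$,
\[ \N_g(tk,t\lambda)\le p^d\,\N_g(k+\kappa,\lambda+c\rho).\]
\end{enumerate}
\end{theorem}
\begin{proof}
Since $c$ is even, $c\rho\in Q$. So all tuples of weights in the statement have sum in $Q$.

(a) By Section \ref{subsec:fact}, we can choose a bijection between the $Q^E$-cosets in $\Lab(t(\lambda+c\rho))$ and those in $\Lab(\lambda)$. Send $\nu\in\Lab(t(\lambda+c\rho))$ to the unique $\mu$ in the matching coset such that
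\[ \nu_e/t-\mu_e\in c\rho+\Pi\qquad\text{for all inner edges }e.\]
A translate of $t\Pi$ contains exactly $t^r$ points of any coset of $Q$. Hence each $\mu\in\Lab(\lambda)$ has exactly $t^{rE}$ preimages. The set $c\rho+\Pi$ is preserved by $*$, so Proposition \ref{prop:three}(a) applies at each vertex, and gives $\N_0(t(k+\kappa),\nu_v)\ge t^{d_0}\N_0(k,\mu_v)$. Multiply over the vertices, sum over $\nu$, and use \eqref{eq:dim} and \eqref{eq:fact}.

(b) In the same way, match the cosets in $\Lab(t\lambda)$ with those in $\Lab(\lambda+c\rho)$. Send $\nu\in\Lab(t\lambda)$ to the unique $\mu$ in the matching coset such that
\[ \mu_e-\nu_e/p\in c\rho+\Pi\qquad\text{for all inner edges }e.\]
Each $\mu$ has exactly $p^{rE}$ preimages. On the legs, the corresponding difference is $c\rho+(1-t/p)\lambda_j$. This lies in $c\rho+\Pi$ for large $t$, because $p/t\to1$ by the prime number theorem. Since $tk\le pk$, Proposition \ref{prop:three}(b) gives $\N_0(tk,\nu_v)\le p^{d_0}\N_0(k+\kappa,\mu_v)$ at each vertex. Again multiply over the vertices and sum over $\nu$.
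\end{proof}

Dividing by $t^d$ and letting $t\to\infty$, we obtain \eqref{eq:upper} from (a) and \eqref{eq:lower} from (b).

\section{Example: the group $G=\SU(m)$.}\label{sec:sum}
We now prove \eqref{eq:sum}. The argument in Section \ref{subsec:glue} only uses Proposition \ref{prop:three} and the fact that $c$ is even. So it suffices to prove part (a) of that proposition for $(c,\kappa)=(4,6m)$, and part (b) for $(c,\kappa)=(2,4m)$. We do this by a better choice of the set $S$.

Write $\sigma_j=c\rho+\pi_j$ with $\pi_j\in\Pi$, and put $t=p$ in case (b). In type $A$ we have $|\pair{\pi_j}{\alpha_i^\vee}|<2$, so the $\sigma_j$ are still dominant, with $\pair{\sigma_j}{\theta^\vee}\le\kappa$. Let $u_a,v_a,w_a\in[-\frac t2,\frac t2)$ be the coefficients of $\alpha_a$ in $t\pi_1,\,t\pi_2,\,t\pi_3^*$, taken to be zero for $a=0,m$. Put $\delta=t(\pi_1+\pi_2-\pi_3^*)\in Q$.

Consider integer arrays $H(a,b)$, $0\le a<b\le m+1$, with
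\[ H(0,b)=H(a,m+1)=0,\qquad H(a,a+1)=u_a+v_a-w_a,\]
and such that
\[ h(a,b):=H(a,b)-u_{b-1}-v_a\in\big(-\tfrac t2,\tfrac t2\big]\quad\text{for all }a,b.\]
On the three sides of the triangle the last condition holds automatically. At each of the $d_0$ interior points it allows $t$ consecutive values of $H$. By \eqref{eq:mixed} we obtain $t^{d_0}$ elements $z$ of weight $\delta$. They are pairwise incongruent modulo $t$, since $H$ is recovered from $z$ by summation.

Put $\gamma_\alpha=M+z_\alpha$, where $M=2t$ in case (a) and $M=2t-1$ in case (b). The terms $u,v$ cancel in \eqref{eq:mixed}, so $|z_\alpha|<2t$ and $\gamma\ge0$. Moving $\alpha_i$ through the blocks from the proof of Lemma \ref{lem:degree}, and using \eqref{eq:a2}, we find
\begin{align*}
\deg_i^Lf_\gamma&=M+\max_{1\le a\le i}\big(H(a,i+1)-H(a,i+2)-H(a-1,i)+H(a-1,i+1)\big),\\
\deg_i^Rf_\gamma&=M+\max_{i<b\le m}\big(H(i,b)-H(i-1,b)-H(i+1,b+1)+H(i,b+1)\big).
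\end{align*}
Together with \eqref{eq:mixed}, these are the three families of rhombi for hives \cite{KT}. Substituting $h$ for $H$, and noting that both sides below are integers, we get
\begin{equation}\label{eq:hive}
\deg_i^Lf_\gamma\le M+2t-1+t\pair{\pi_1}{\alpha_i^\vee},\qquad
\deg_i^Rf_\gamma\le M+2t-1+t\pair{\pi_2}{\alpha_i^\vee}.
\end{equation}

Let $S$ be the set of these $f_\gamma$. Their weight $2M\rho+\delta$ is the weight $\beta$ required in the proof of Proposition \ref{prop:three}, in both cases. By Section \ref{subsec:basic}\eqref{it:theta},
\[ \deg_\theta f_\gamma+t\pair{\sigma_3}{\theta^\vee}\le(M+ct)(m-1)+\tfrac t2\pair{\pi_1+\pi_2+\pi_3}{\theta^\vee}\le t\kappa,\]
which is the last inequality in \eqref{eq:sdeg}. In case (a) the other two follow from \eqref{eq:hive}, and the proof is unchanged. In case (b), \eqref{eq:hive} gives
\[ \deg_i^L(sf)\le p\pair{\lambda_1}{\alpha_i^\vee}+2p-2,\qquad \deg_i^R(sf)\le p\pair{\lambda_2}{\alpha_i^\vee}+2p-2.\]
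By Lemma \ref{lem:cartier} this still implies $\Car(sf)\in W_{\F_p}(k,\lambda)$, and the rest of the proof is unchanged. This completes the proof of Theorem \ref{th:main}.

\begin{remark}\label{rem:sharp}
For $G=\SU(m)$ and $n=0$, Witten's formula reads
\[ \Vol_g(k)=m^g\,k^d\prod_{\alpha\in\Rp}\big(2\pi\pair{\rho}{\alpha^\vee}\big)^{2-2g}\ \sum_\nu\big(\dim V(\nu)\big)^{2-2g},\]
with a sum over dominant weights. Suppose $1=\N_g(0)\le\Vol_g(\kappa)$ for all $g\ge2$. Letting $g\to\infty$ gives $m\kappa^{m^2-1}\ge\prod_\alpha(2\pi\pair{\rho}{\alpha^\vee})^2$. By Stirling's formula, $\kappa\ge(2\pi e^{-3/2}-o(1))\,m$, where $2\pi e^{-3/2}>1.4$. So the level shift in \eqref{eq:upper} must grow linearly in $\cox$, and the familiar shift by $\cox$ is not enough. The shift of the weights must be regular, since for $g\ge2$ the volume vanishes when some $\lambda_j$ lies on a wall.
\end{remark}

\section{Saturation, concavity and the classical limit.}\label{sec:cons}
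We write $\xi=(k,\lambda)$, and $\sigma=(2c\,\cox;\,c\rho,\ldots,c\rho)$ for the shift in Theorem \ref{th:main}. Recall from Section \ref{subsec:basic} the cone $\mathcal S$ of all $\xi$ with non-empty moduli space.

\begin{corollary}[Saturation]\label{cor:sat}
If $\xi\in\mathcal S$ is admissible, then $\N_g(\xi+\sigma)\ne0$.
\end{corollary}
\begin{proof}
We have $\N_g(t\xi)\ne0$ for arbitrarily large $t$, by Section \ref{subsec:basic}\eqref{it:concave}. Apply Theorem \ref{th:finite}(b).
\end{proof}

In particular $\sigma\in\mathcal S$. For the remaining statements assume $d>0$. This only excludes the three-holed sphere for $\SU(2)$.

\begin{corollary}[Brunn--Minkowski inequality]
Suppose $\N_g(\xi')$ and $\N_g(\xi'')$ are non-zero. If $s\in[0,1]$ is rational and $\xi=(1-s)\xi'+s\xi''$ is admissible, then
\[ \N_g(\xi+2\sigma)^{1/d}\ge(1-s)\,\N_g(\xi')^{1/d}+s\,\N_g(\xi'')^{1/d}.\]
In particular, $\N_g(\xi+2\sigma)\ge\N_g(\xi')^{1-s}\,\N_g(\xi'')^s$.
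\end{corollary}
\begin{proof}
By \eqref{eq:lower}, $\N_g(\xi+2\sigma)\ge\Vol_g(\xi+\sigma)$. Apply \eqref{eq:bm} to the decomposition $\xi+\sigma=(1-s)(\xi'+\sigma)+s(\xi''+\sigma)$, and then use \eqref{eq:upper}.
\end{proof}

\begin{corollary}[Uniform classical limit]
Let $\xi$ be admissible, and suppose $\xi-D\sigma\in\mathcal S$ for some rational $D\ge1$. Then
\[ \Big(1-\frac1D\Big)^d\,\Vol_g(\xi)\ \le\ \N_g(\xi)\ \le\ \Big(1+\frac1D\Big)^d\,\Vol_g(\xi).\]
\end{corollary}
\begin{proof}
Put $\zeta=\xi/D-\sigma\in\mathcal S$. Then $\xi\in\mathcal S$, and
\[ \xi-\sigma=(1-1/D)\,\xi+\zeta,\qquad (1+1/D)\,\xi=(\xi+\sigma)+\zeta.\]
The first equation shows that $\xi-\sigma$ lies in $\mathcal S$, hence is admissible. By Theorem \ref{th:main}, $\Vol_g(\xi-\sigma)\le\N_g(\xi)\le\Vol_g(\xi+\sigma)$. Now use \eqref{eq:bm} and homogeneity.
\end{proof}

Thus $\log\N_g-\log\Vol_g=o(d)$ along any sequence of groups, surfaces and weights for which $D\to\infty$. If $g\ge1$, the moduli spaces are never empty, since every element of $G$ is a commutator. In this case the hypothesis holds as soon as $k\ge2c\,\cox D$ and
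\[ \pair{\lambda_j}{\alpha_i^\vee}\ge cD,\qquad k-\pair{\lambda_j}{\theta^\vee}\ge2c\,\cox D\qquad\text{for all }i,j.\]

\appendix
\section{Functions on the unipotent group}

\subsection{The dual canonical basis.}\label{app:basis}
Reduced words for $w_0$ correspond to convex orders on $\Rp$. Each convex order gives a PBW basis of the enveloping algebra of $\operatorname{Lie}(U)$, and a parametrization of Lusztig's canonical basis by \emph{Lusztig data} $\gamma\in\Z_{\ge0}^{\Rp}$. We use the coordinates $x_\alpha$ on $U$ given by the same order and the same root vectors. The monomials $x^\gamma$ are then dual to the PBW basis. Let $f_\gamma$ be the basis dual to the canonical basis. We need the following facts; see \cite{Lu}, \cite[\S3]{BZ}, \cite{Ca}, \cite{Ki}.
\begin{enumerate}
\item The polynomial $f_\gamma$ lies in $\Z[U]$ and has weight $\wt(\gamma)$. For a lexicographic monomial order, $f_\gamma=x^\gamma+\text{lower terms}$.
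\item Let $f$ be an element of the dual canonical basis. Then $\deg_i^Lf$ is the entry of $\alpha_i$ in the Lusztig datum of $f$, for any convex order beginning with $\alpha_i$. Likewise $\deg_i^Rf$ is the entry of $\alpha_i$ for any convex order ending with $\alpha_i$.
\end{enumerate}
The second fact expresses that the right and left ideals generated by a power of $E_{\alpha_i}$ are spanned by subsets of the canonical basis.

\subsection{Braid moves.}\label{app:braid}
If the positive roots of a rank two subsystem are consecutive in a convex order, their order may be reversed. Only the entries of the Lusztig datum at these roots change. The formulas are as follows \cite[Theorem 5.2 and Proposition 7.1]{BZ}; type $G_2$ is not needed.

Two consecutive orthogonal roots may be exchanged, and each keeps its entry.

In type $A_2$, let the roots $\alpha,\ \alpha+\eta,\ \eta$ have entries $y,y_1,y_2$. The new entries of these same roots are
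\begin{equation}\label{eq:a2}
y+y_1-\min(y,y_2),\qquad \min(y,y_2),\qquad y_2+y_1-\min(y,y_2).
\end{equation}
Thus the new entry of $\alpha$ is $\max(y+w,\,y_1)$, where $w=y_1-y_2$.

In type $B_2$, let $\alpha$ be the root at one end, with entry $y$. Let $y_1,y_2,y_3$ be the other entries, in order of increasing distance from $\alpha$. Put $w=y_1-y_3$ if $\alpha$ is long, and $w=2(y_1-y_3)$ if $\alpha$ is short. The new entry of $\alpha$ is $\max(y+w,\,y_2+w,\,y_2)$.

In both cases, $w$ is the pairing of $\alpha^\vee$ with the weight of the other entries, and the new entry $y'$ of $\alpha$ satisfies
\begin{equation}\label{eq:pass}
y'\le\max\big(y+w,\ 3\max_jy_j\big).
\end{equation}

\subsection{The Cartier operator.}\label{app:cartier}
Let $\mathbf 1\in\Z^{\Rp}$ have all entries equal to $1$, so that $\wt(\mathbf 1)=2\rho$. Define an $\F_p$-linear operator $\Car$ on $\F_p[U]$ by
\[ \Car\big(x^{p\gamma+(p-1)\mathbf 1}\big)=x^\gamma,\]
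and $\Car=0$ on all other monomials. It satisfies $\Car(h^pF)=h\,\Car(F)$, and this rule extends it to the field $\F_p(U)$. The map $F\,dx\mapsto\Car(F)\,dx$, where $dx=\bigwedge dx_\alpha$, is the trace of the Frobenius morphism on top degree forms. It does not depend on the choice of coordinates \cite[\S1.3]{BK}.

\begin{lemma}\label{lem:cartier}
If $F$ has weight $p\beta+2(p-1)\rho$, then $\Car(F)$ has weight $\beta$. If $\deg$ is any of $\deg_i^L$, $\deg_i^R$, $\deg_\theta$, then
\[ \deg\Car(F)\le\frac{\deg F-(p-1)}{p}.\]
\end{lemma}
\begin{proof}
The first claim is clear. The coordinates given by two orderings of $\Rp$ differ by a polynomial automorphism. Its Jacobian is constant, and equals $1$ at the identity of $U$. Hence $\Car$ is given by the same formula for every ordering. For an ordering beginning with $\alpha_i$, the number $\deg_i^L$ is the degree in $x_{\alpha_i}$. For an ordering ending with $\alpha_i$, the same holds for $\deg_i^R$. Finally, $\deg_\theta$ is the degree in $x_\theta$. In each case the inequality follows from the formula for $\Car$.
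\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} P.~Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. \textbf{21} (2008), 365--408.
\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. \textbf{143} (2001), 77--128.
\bibitem{BL} J.-M.~Bismut and F.~Labourie, \emph{Symplectic geometry and the Verlinde formulas}, Surveys in Differential Geometry V, International Press, 1999, 97--311.
\bibitem{BV} A.~Boysal and M.~Vergne, \emph{Multiple Bernoulli series, an Euler--MacLaurin formula, and wall crossings}, Ann. Inst. Fourier \textbf{62} (2012), 821--858.
\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
\bibitem{Ca} P.~Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups \textbf{7} (2002), 51--60.
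\bibitem{CDW} C.~Chindris, H.~Derksen and J.~Weyman, \emph{Counterexamples to Okounkov's log-concavity conjecture}, Compos. Math. \textbf{143} (2007), 1545--1557.
\bibitem{CMZ} R.~Coquereaux, C.~McSwiggen and J.-B.~Zuber, \emph{On Horn's problem and its volume function}, arXiv:1904.00752.
\bibitem{FF} A.~Feingold and S.~Fredenhagen, \emph{A new perspective on the Frenkel--Zhu fusion rule theorem}, J. Algebra \textbf{320} (2008), 2079--2100.
\bibitem{KM} M.~Kapovich and J.~Millson, \emph{Structure of the tensor product semigroup}, Asian J. Math. \textbf{10} (2006), 493--539.
\bibitem{KK} K.~Kaveh and A.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.
\bibitem{Ki} Y.~Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. \textbf{52} (2012), 277--331.
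\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.
\bibitem{LS} Y.~Laszlo and C.~Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997), 499--525.
\bibitem{LM} Y.~Loizides and E.~Meinrenken, \emph{The decomposition formula for Verlinde sums}, arXiv preprint, 2018.
\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{Mc} C.~McSwiggen, \emph{Box splines, tensor product multiplicities and the volume function}, arXiv:1909.12278.
\bibitem{MS} M.~Musta\c{t}\u{a} and K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.
\bibitem{Na} H.~Narayanan, \emph{Estimating certain non-zero Littlewood--Richardson coefficients}, Proceedings of FPSAC 2014.
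\bibitem{Ok1} A.~Okounkov, \emph{Brunn--Minkowski inequality for multiplicities}, Invent. Math. \textbf{125} (1996), 405--411.
\bibitem{Ok2} A.~Okounkov, \emph{Why would multiplicities be log-concave?}, Progr. Math. \textbf{213}, Birkh\"auser, 2003, 329--347.
\bibitem{OA} OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026.
\bibitem{SST} B.~Salisbury, A.~Schultze and P.~Tingley, \emph{Combinatorial descriptions of the crystal structure on certain PBW bases}, Transform. Groups \textbf{23} (2018), 501--525.
\bibitem{Sz} A.~Szenes, \emph{Residue theorem for rational trigonometric sums and Verlinde's formula}, Duke Math. J. \textbf{118} (2003), 189--227.
\bibitem{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.
\bibitem{TW} C.~Teleman and C.~Woodward, \emph{Parabolic bundles, products of conjugacy classes, and Gromov--Witten invariants}, Ann. Inst. Fourier \textbf{53} (2003), 713--748.
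\bibitem{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.
\bibitem{Ve} E.~Verlinde, \emph{Fusion rules and modular transformations in 2D conformal field theory}, Nuclear Phys. B \textbf{300} (1988), 360--376.
\bibitem{Wi} E.~Witten, \emph{On quantum gauge theories in two dimensions}, Comm. Math. Phys. \textbf{141} (1991), 153--209.
\end{thebibliography}

\end{document}
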